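\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\colon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bT}{\overline{\cT}}
\newcommand{\bF}{\overline{\cF}}
\newcommand{\bt}{\overline{t}}
\newcommand{\op}{{\rm op}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
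\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\irr}{\operatorname{Irr}}

\begin{document}

\title[$\tau$-regular symmetry and Gorenstein factor algebras]
{$\tau$-regular symmetry and Iwanaga-Gorenstein factor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra whose generically $\tau$-regular
and generically $\tau^-$-regular components coincide. We show that every
Harder-Narasimhan factor algebra $B = A/I$ is $2$-Iwanaga-Gorenstein, and
that $I/I^2$ agrees numerically with the relation bimodule
$\Ext_B^2(DB,B)$. Furthermore, each edge of the Harder-Narasimhan polytope
of $A$ gives a wall with only finitely many stable modules. We then characterize
the algebras whose strongly $\tau$-regular and strongly $\tau^-$-regular
modules coincide. This determines the tame algebras for which
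$\tau$-regularity and $\tau^-$-regularity are the same. We answer a
question of Pfeifer in some cases. In general it remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents
\parskip2mm


\section{Introduction and main results}\label{sec:1}

We fix an algebraically closed field $K$ and a basic finite-dimensional
$K$-algebra $A$ with quiver $Q$ and simple modules $S(1),\ldots,S(n)$.
Modules are finite-dimensional left modules, and $D = \Hom_K(-,K)$.

\subsection{Symmetry conditions}
For a module $M$ put
$$
E(M) := \dim \Hom_A(M,\tau_A M), \qquad
E^-(M) := \dim \Hom_A(\tau_A^- M,M).
$$
Let $c(M)$ be the local dimension at $M$ of the variety of modules, minus
the dimension of the orbit of $M$. The module $M$ is \emph{$\tau$-regular}
if $c(M) = E(M)$, and \emph{$\tau^-$-regular} if $c(M) = E^-(M)$. We write
$\irr^\tau(A)$ and $\irr^{\tau^-}(A)$ for the sets of irreducible components
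containing such a module. Bobi\'nski and Schr\"oer \cite{BS26b} compare four
conditions:
\begin{itemize}\itemsep1mm
\item[(S1)] $E(M) = E^-(M)$ for every $M$, i.e.\ $A$ is \emph{$E$-symmetric};
\item[(S2)] the $\tau$-regular and the $\tau^-$-regular modules coincide;
\item[(S3)] $\irr^\tau(A) = \irr^{\tau^-}(A)$;
\item[(S4)] $A/AeA$ is $1$-Iwanaga-Gorenstein for every idempotent $e$.
\end{itemize}
Each of them implies the next. Condition (S1) holds for Jacobian algebras,
and it is characterized in terms of simple modules in \cite{BHS26}. For
monomial algebras, (S1), (S2) and (S3) are equivalent \cite{BS26b}. For
arbitrary algebras, the main structural consequence of (S3) in the
literature is (S4), see \cite{BS25}. Pfeifer \cite{Pf25} asked whether (S3)
implies (S2).

Call $M$ \emph{strongly $\tau$-regular} if $M^t$ is $\tau$-regular for all
$t \ge 1$, and define \emph{strongly $\tau^-$-regular} modules dually. We
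use two further conditions:
\begin{itemize}\itemsep1mm
\item[(S2$'$)] the strongly $\tau$-regular and the strongly
$\tau^-$-regular modules coincide;
\item[(S3$'$)] every component containing a strongly $\tau^-$-regular
module lies in $\irr^\tau(A)$, and dually.
\end{itemize}
Clearly (S2) implies (S2$'$), and each of (S2$'$) and (S3) implies (S3$'$).
We call $A$ \emph{additive} if all $\tau$-regular modules over $A$ and over
$A^\op$ are strongly $\tau$-regular. Then (S2) and (S2$'$) are the same.
Tame algebras are additive by \cite[Theorems~1.5 and 1.6]{BS26a}.

\subsection{Harder-Narasimhan ideals}
For $\theta \in \R^n$ let $\theta(N) := \sum_i \theta_i [N:S(i)]$, and set
\begin{align*}
\cT_\theta &:= \{ N \mid \theta(V) < 0
\text{ for all factor modules $V \ne 0$ of $N$} \},\\
\cF_\theta &:= \{ N \mid \theta(U) > 0
\text{ for all submodules $U \ne 0$ of $N$} \}.
\end{align*}
Using weak inequalities instead defines $\bT_\theta$ and $\bF_\theta$.
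Then $(\cT_\theta,\bF_\theta)$ and $(\bT_\theta,\cF_\theta)$ are torsion
pairs \cite{BKT14}. Their torsion radicals are denoted by $t_\theta$ and
$\bt_\theta$. The category $\cW_\theta := \bT_\theta \cap \bF_\theta$ of
semistable modules is abelian, and its simple objects are the
\emph{$\theta$-stable} modules.

For an ideal $I$ of $A$, consider the open convex cone
$$
\cC(I) := \{ \theta \in \R^n \mid I \in \cT_\theta,\; A/I \in \cF_\theta \}.
$$
We say that $I$ is a \emph{Harder-Narasimhan ideal} if
$\cC(I) \ne \varnothing$. These ideals correspond to the vertices of the
Harder-Narasimhan polytope of ${}_AA$, so they form a finite set $\cH(A)$.
It contains all ideals $AeA$. Right modules give a second set $\cH(A^\op)$
of ideals of $A$, with cones $\cC^\op(I)$.

For $B = A/I$ we compare the two $B$-bimodules
$$
I/I^2 \qquad\text{and}\qquad \Theta_B := \Ext_B^2(DB,B).
$$
Recall that $B$ is \emph{$d$-Iwanaga-Gorenstein} if $\idim({}_BB) \le d$
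and $\idim(B_B) \le d$.

\subsection{Main results}

\begin{Thm}\label{thm:main1}
Suppose that $A$ satisfies {\rm (S3)}, or just {\rm (S3$'$)}. Then
$\cH(A) = \cH(A^\op)$. For $I \in \cH(A)$ and $B = A/I$, we have:
\begin{itemize}\itemsep1mm
\item[(i)] $B$ is $2$-Iwanaga-Gorenstein.
\item[(ii)] If $\theta \in \R^n$ and $B \in \cF_\theta$, then
$$
I/I^2 \in \cT_\theta \iff \Theta_B \in \cT_\theta.
$$
The same is true for right modules.
\end{itemize}
\end{Thm}

For $I = AeA$ and $\theta = (1,\ldots,1)$, part (ii) gives $\Theta_B = 0$.
So (S4) is the special case of the theorem in which $I$ is idempotent.

The second result concerns the edges of the polytope.

\begin{Thm}\label{thm:main2}
Suppose that $A$ satisfies {\rm (S3$'$)}. Let $\theta \in \R^n$ be such that
$\{ d \in \Z^n \mid \theta(d) = 0 \}$ has rank one, and assume that
$N := \bt_\theta(A)/t_\theta(A)$ is non-zero. Then $N$ is an injective
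cogenerator of $\cW_\theta$. In particular, there are only finitely many
$\theta$-stable modules, up to isomorphism.
\end{Thm}

Replacing the numerical condition of Theorem~\ref{thm:main1} by an equality
of torsion classes gives a characterization, valid for all algebras.

\begin{Thm}\label{thm:main3}
The following are equivalent:
\begin{itemize}\itemsep1mm
\item[(i)] $A$ satisfies {\rm (S2$'$)}.
\item[(ii)] We have $\cH(A) = \cH(A^\op)$. For each $I \in \cH(A)$, the
algebra $B = A/I$ is $2$-Iwanaga-Gorenstein, and $I/I^2$ and $\Theta_B$
generate the same torsion class in $\md(B)$ and the same torsion class in
$\md(B^\op)$.
\end{itemize}
If $A$ is additive, for example if $A$ is tame, then these are also
equivalent to {\rm (S2)}.
\end{Thm}

In particular, every $E$-symmetric algebra, and hence every
finite-dimensional Jacobian algebra, satisfies (ii).

We obtain positive answers to Pfeifer's question in two situations.

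\begin{Cor}\label{cor:main4}
Suppose that $A$ satisfies {\rm (S3)}. Assume that for each $I \in \cH(A)$
and $B = A/I$, the torsion classes generated by $I/I^2$ and by $\Theta_B$ in
$\md(B)$ and in $\md(B^\op)$ are functorially finite. Then $A$ satisfies
{\rm (S2$'$)}. If $A$ is also additive, then it satisfies {\rm (S2)}.
\end{Cor}

\begin{Thm}\label{thm:main5}
Assume that every oriented cycle in $Q$ is a product of loops. Then
{\rm (S2)}, {\rm (S3)} and {\rm (S4)} are equivalent.
\end{Thm}

\noindent{\bf Remarks}:
\begin{itemize}\itemsep2mm
\item[(i)] We do not settle Pfeifer's question in general. By
Theorems~\ref{thm:main1} and \ref{thm:main3}, a counterexample is either not
additive, and therefore wild, or it has a Harder-Narasimhan ideal $I$ for
which $I/I^2$ and $\Theta_B$ agree numerically but generate different
torsion classes.

\item[(ii)] The bound in Theorem~\ref{thm:main1}(i) is sharp. Let $A$ be the
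Jacobian algebra with quiver $1 \to 2 \to 3 \to 1$ and $\rad^2(A) = 0$, and
let $I$ be spanned by the arrow $2 \to 3$. Then $(2,1,-1) \in \cC(I)$, and
$B$ has global dimension $2$.

\item[(iii)] Let $A$ have quiver $1 \rightleftarrows 2$ and $\rad^2(A) = 0$.
It satisfies (S4) but not (S3), see \cite{BS26b}.
Theorem~\ref{thm:main1}(ii) detects this. The ideal $I$ spanned by the arrow
$1 \to 2$ has $(2,-1) \in \cC(I)$. Here $B$ is hereditary, so
$\Theta_B = 0$, whereas $I/I^2 \ne 0$.
\end{itemize}

\subsection{Related results}
Assem--Br\"ustle--Schiffler \cite{ABS08} showed that the cluster-tilted
algebras are the trivial extensions $B \ltimes \Theta_B$ of tilted algebras
$B$. This is the model for our comparison of $I/I^2$ with $\Theta_B$.
Bobi\'nski and Schr\"oer \cite[Theorem~1.9 and Corollary~1.10]{BS26a} proved
that a strongly $\tau$-regular module has projective dimension at most one
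over a suitable factor algebra. Lemmas~\ref{lem:adapted} and
\ref{lem:kernels} refine this by identifying the ideal. Their mechanism is
the familiar description of non-commutative rank by shrunk subspaces. For
the algebras of Geiss--Leclerc--Schr\"oer, Pfeifer \cite{Pf25} showed that
the $\tau$-regular modules are those of projective dimension at most one.
Theorem~\ref{thm:main5} extends this, as well as the case of triangular
algebras treated in \cite{BS25}.

\subsection{Conventions}
We write $\one := (1,\ldots,1)$. For a map $h$, the direct sum of $t$ copies
of $h$ is denoted by $h^t$. A \emph{general} point of an irreducible variety
is a point in a sufficiently small dense open subset. Conditions (S2$'$) and
(S3$'$) are invariant under passing to $A^\op$, and we use the duals of our
statements freely.

\subsection{Organization of the article}
Section~\ref{sec:2} collects the results we quote. In Section~\ref{sec:3} we
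describe the strongly $\tau^-$-regular modules of an arbitrary algebra.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:4}, and
Theorem~\ref{thm:main2} in Section~\ref{sec:5}. Section~\ref{sec:6} proves
Theorem~\ref{thm:main3} and Corollary~\ref{cor:main4}. The last section
treats Theorem~\ref{thm:main5}.


\section{Preliminaries and known results}\label{sec:2}

\subsection{Injective presentations}
Let $h\df J^0 \to J^1$ be a homomorphism between injective modules. Its
\emph{weight} is the vector $\theta \in \Z^n$ with
$$
\theta(N) = \dim \Hom_A(N,J^0) - \dim \Hom_A(N,J^1)
$$
for all $N$. It has \emph{maximal rank} if no element of
$\Hom_A(J^0,J^1)$ has larger rank. The weight of a map $f$ between
projective modules is the weight of $Df$ over $A^\op$.

\begin{Thm}[{\cite[Theorem~1.1]{BS25}}]\label{thm:BS}
If $h$ has maximal rank, then $\Ker(h)$ is $\tau^-$-regular. Conversely, the
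minimal injective presentation of a $\tau^-$-regular module has maximal
rank.
\end{Thm}

\begin{Thm}[{\cite{P13}, \cite{DF15}; see also \cite{BS25}}]\label{thm:P}
The kernels of the maps of maximal rank in $\Hom_A(J^0,J^1)$ are dense in a
component $\cZ(\theta) \in \irr^{\tau^-}(A)$, which depends only on the
weight $\theta$. The kernel of a general map is a general module in
$\cZ(\theta)$.
\end{Thm}

Dually, cokernels of maps of weight $\delta$ between projective modules give
a component $\cZ^\op(\delta) \in \irr^\tau(A)$. The $\tau$-regular modules
form an open subset of each variety of modules, and each of them lies on a
single component \cite{BS25}. The same holds for $\tau^-$-regular modules.

\begin{Thm}[{\cite[Theorem~3.6]{F23}, \cite{AI24}}]\label{thm:F}
Let $N$ be a module and $\theta \in \Z^n$.
\begin{itemize}\itemsep1mm
\item[(i)] If $\Hom_A(N,h)$ is injective (resp.\ surjective) for some $h$ of
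weight $\theta$, then $N \in \bT_\theta$ (resp.\ $N \in \bF_\theta$).
\item[(ii)] If $N \in \bT_\theta$ (resp.\ $N \in \bF_\theta$), then
$\Hom_A(N,h)$ is injective (resp.\ surjective) for all sufficiently
divisible $m$ and general $h$ of weight $m\theta$.
\end{itemize}
\end{Thm}

For small $\varepsilon > 0$ we have
\begin{equation}\label{eq:perturb}
\theta + \varepsilon\one \in \cC(t_\theta(A))
\qquad\text{and}\qquad
\theta - \varepsilon\one \in \cC(\bt_\theta(A)).
\end{equation}
Thus $t_\theta(A)$ and $\bt_\theta(A)$ belong to $\cH(A)$ for every
$\theta$.

\subsection{Iwanaga-Gorenstein algebras}\label{subsec:IG}
Let $B$ be $2$-Iwanaga-Gorenstein. We use the following standard facts.

A $B$-module has finite projective dimension if and only if it has finite
injective dimension. The functor $\mathbf{R}\!\Hom_B(-,B)$ is a duality of
bounded derived categories, so it does not vanish on a non-zero module. By
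Auslander--Buchweitz \cite{AB89}, every $B$-module $F$ fits into an exact
sequence
\begin{equation}\label{eq:AB}
0 \to F \to F' \to C \to 0,
\end{equation}
where $\pdim(F') < \infty$ and $C$ is a submodule of a projective module.

The functor $\Ext_B^2(DB,-)$ is right exact, and there is a bimodule
isomorphism $\Theta_B \cong \Ext^2_{B^\op}(DB,B)$. This gives
\begin{equation}\label{eq:Theta}
\Theta_B \otimes_B F \cong \Ext_B^2(DB,F), \qquad
\Hom_B(\Theta_B,F) \cong D\Ext_B^2(F,B).
\end{equation}
So for a $B$-module $M$ of finite projective dimension, we have
\begin{equation}\label{eq:dims}
\begin{aligned}
\pdim_B(M) \le 1 &\iff \Hom_B(\Theta_B,M) = 0,\\
\idim_B(M) \le 1 &\iff \Theta_B \otimes_B M = 0.
\end{aligned}
\end{equation}


\section{Presentations adapted to an ideal}\label{sec:3}

No symmetry condition is assumed in this section.

\subsection{Strongly $\tau^-$-regular modules}
Let $I$ be an ideal and $B = A/I$. A map $h$ between injective modules is
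\emph{adapted to $I$} if $\Hom_A(I,h)$ is injective and $\Hom_A(B,h)$ is
surjective. This is an open condition. Viewing $h$ as a complex with two
terms, we have an exact sequence
\begin{equation}\label{eq:complexes}
0 \to \Hom_A(B,h) \to h \to \Hom_A(I,h) \to 0.
\end{equation}
A map $f$ between projective modules is \emph{adapted to $I$} if $Df$ is.

\begin{Lem}\label{lem:adapted}
For a map $h\df J^0 \to J^1$ of weight $\theta$, the following are
equivalent:
\begin{itemize}\itemsep1mm
\item[(i)] $h^t$ has maximal rank for all $t \ge 1$;
\item[(ii)] $h$ is adapted to $\bt_\theta(A)$;
\item[(iii)] $h$ is adapted to some ideal.
\end{itemize}
\end{Lem}

\begin{proof}
For any ideal $I$ and any map $g$ of weight $\theta$, we have
\begin{equation}\label{eq:bound}
\dim \Ker(g) \ge \dim \Ker \Hom_A(A/I,g) \ge \theta(A/I).
\end{equation}
By the long exact sequence of \eqref{eq:complexes}, both inequalities are
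equalities if and only if $g$ is adapted to $I$. Since powers of adapted
maps are adapted, (iii) implies (i).

Assume (i), and let $I = \bt_\theta(A)$. By Theorem~\ref{thm:F}, for suitable
$m$ a general map $(J^0)^m \to (J^1)^m$ is adapted to $I$. Its kernel has
dimension $m\theta(A/I)$. As $h^m$ has maximal rank, we get
$\dim \Ker(h) = \theta(A/I)$, which gives (ii). Finally, (ii) trivially
implies (iii).
\end{proof}

Each of the conditions $\Hom_A(I,M) = 0$ and $I \otimes_A M = 0$ forces
$IM = 0$. So we can define
\begin{align*}
\cL(I) &:= \{ M \mid \Hom_A(I,M) = 0,\; \idim_B(M) \le 1 \},\\
\cR(I) &:= \{ M \mid I \otimes_A M = 0,\; \pdim_B(M) \le 1 \}.
\end{align*}

\begin{Lem}\label{lem:kernels}
The modules in $\cL(I)$ are exactly the kernels of the maps adapted to $I$.
Consequently, the class of strongly $\tau^-$-regular modules is the union of
the classes $\cL(I)$ with $I \in \cH(A)$. Dually, the class of strongly
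$\tau$-regular modules is the union of the $\cR(I)$ with $I \in \cH(A^\op)$.
\end{Lem}

\begin{proof}
Let $h$ be adapted to $I$, and let $M = \Ker(h)$. Then $\Hom_A(I,M) = 0$,
and $\Hom_A(B,h)$ is an injective resolution of $M$ over $B$. Hence
$M \in \cL(I)$.

Conversely, let $h\df J^0 \to J^1$ be the minimal injective presentation of
some $M \in \cL(I)$. The kernel of $\Hom_A(I,h)$ is $\Hom_A(I,M) = 0$. If
$x \in J^0$ and $Ix \subseteq M$, then $a \mapsto ax$ is a homomorphism
$I \to M$, so $Ix = 0$. It follows that
$$
\Hom_A(B,J^0)/M = \Hom_A(B,J^0/M).
$$
The left hand side is an injective $B$-module, because $\idim_B(M) \le 1$.
The right hand side is an essential submodule of $\Hom_A(B,J^1)$. So it
equals $\Hom_A(B,J^1)$, and $h$ is adapted to $I$.

The remaining claims follow from Theorem~\ref{thm:BS},
Lemma~\ref{lem:adapted} and \eqref{eq:perturb}.
\end{proof}

\subsection{Annihilators of general modules}

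\begin{Lem}\label{lem:faithful}
Let $\theta \in \Z^n$, $I = \bt_\theta(A)$ and $B = A/I$. There are
$k,m \ge 1$ and $\eta \in \cC(I) \cap \Z^n$ with the following properties.
General maps of weights $k\theta$ and $\eta$ are adapted to $I$, and a
general $G \in \cZ(k\theta)$ fits into an exact sequence
$$
0 \to G' \to G \to (DB)^m \to 0
$$
with $G'$ general in $\cZ(\eta)$. In particular, $I$ is the annihilator of
$G$. The number $k$ can be chosen divisible by any given positive integer.
\end{Lem}

\begin{proof}
By \eqref{eq:perturb}, there is some $s \ge 1$ with
$s\theta - \one \in \cC(I)$. For sufficiently divisible $m$, put $k := ms$
and $\eta := m(s\theta - \one)$. The claim on adapted maps follows from
Theorem~\ref{thm:F}.

Choose $J^0$ and $J^1$ such that maps $J^0 \to J^1$ have weight $\eta$. A
general map
$$
h = (h',g)\df J^0 \oplus (DA)^m \to J^1
$$
has weight $k\theta$, and its component $h'$ is general. Thus both $h$ and
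$h'$ are adapted to $I$. Since $\Hom_A(B,h')$ is surjective, the projection
from $\Ker(h) = \Ker \Hom_A(B,h)$ to $\Hom_A(B,DA)^m = (DB)^m$ is surjective.
Its kernel is $\Ker(h')$.
\end{proof}

\begin{Lem}\label{lem:both}
Let $h$ be a map of weight $\theta$ which is adapted to
$I = \bt_\theta(A)$. Assume that $M = \Ker(h)$ is $\tau$-regular, and let
$\delta$ be the weight of its minimal projective presentation. Then
$$
\bt_\delta(A_A) = I, \qquad M \in \cR(I), \qquad
\cZ(k\theta) = \cZ^\op(k\delta) \text{ for all } k \ge 1.
$$
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:kernels}, all powers $M^k$ are $\tau^-$-regular. Also
$E(M) = c(M) = E^-(M)$. Therefore
$$
c(M^k) = E^-(M^k) = k^2E^-(M) = k^2E(M) = E(M^k),
$$
so $M$ is strongly $\tau$-regular. By the duals of Theorem~\ref{thm:BS} and
Lemma~\ref{lem:adapted}, the minimal projective presentation of $M$ is
adapted to $I' := \bt_\delta(A_A)$. In particular, $M \in \cR(I')$.

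The module $M^k$ lies on $\cZ(k\theta)$ and on $\cZ^\op(k\delta)$, so these
components coincide. Now apply Lemma~\ref{lem:faithful} and its dual. Both
conclusions on annihilators persist if $k$ is replaced by a multiple, as the
proof of that lemma shows. So for sufficiently divisible $k$, the
annihilator of a general module in this component equals both $I$ and $I'$.
\end{proof}


\section{Harder-Narasimhan factor algebras}\label{sec:4}

In this section we assume (S3$'$) and prove Theorem~\ref{thm:main1}. For an
ideal $I$, let
$$
\cG(I) := \cL(I) \cap \cR(I).
$$

\subsection{The Gorenstein property}

\begin{Prop}\label{prop:gorenstein}
We have $\cH(A) = \cH(A^\op)$. For $I \in \cH(A)$ and $B = A/I$, the
following hold:
\begin{itemize}\itemsep1mm
\item[(i)] Let $\theta \in \Z^n$ with $\bt_\theta(A) = I$, and suppose that
general maps of weight $\theta$ are adapted to $I$. Then a general module in
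$\cZ(\theta)$ is $\tau$-regular and lies in $\cG(I)$.
\item[(ii)] There are exact sequences
$$
0 \to G_1 \to G_0 \to (DB)^m \to 0
\quad\text{and}\quad
0 \to B^l \to G^0 \to G^1 \to 0
$$
with $l,m \ge 1$ and $G_0,G_1,G^0,G^1 \in \cG(I)$.
\item[(iii)] $B$ is $2$-Iwanaga-Gorenstein.
\end{itemize}
\end{Prop}

\begin{proof}
In the situation of (i), a general $G \in \cZ(\theta)$ lies in $\cL(I)$, so
it is strongly $\tau^-$-regular. By (S3$'$) and the openness of
$\tau$-regularity, it is $\tau$-regular. Lemma~\ref{lem:both} gives
$G \in \cR(I)$ and $I \in \cH(A^\op)$. This proves (i).

By Theorem~\ref{thm:F}, a weight as in (i) exists for each $I \in \cH(A)$.
Hence $\cH(A) \subseteq \cH(A^\op)$, and equality follows by duality.

The first sequence in (ii) comes from Lemma~\ref{lem:faithful} and (i), and
the second one is dual. The modules in $\cG(I)$ have projective and
injective dimension at most one over $B$. Thus $\pdim_B(DB) \le 2$ and
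$\idim_B(B) \le 2$, which is (iii).
\end{proof}

\subsection{Comparison of $I/I^2$ with the relation bimodule}
Fix $I \in \cH(A)$, and let $B = A/I$ and $\Theta = \Theta_B$. Call the
coordinate $\theta_i$ \emph{external} if $S(i)$ is not a $B$-module. The
value of $\theta$ on a $B$-module does not depend on the external
coordinates.

\begin{Lem}\label{lem:external}
Suppose that $I/I^2 \in \cT_\theta$ (resp.\ $I/I^2 \in \bT_\theta$). If we
make the external coordinates of $\theta$ sufficiently negative, then
$I \in \cT_\theta$ (resp.\ $I \in \bT_\theta$).
\end{Lem}

\begin{proof}
For large $r$ we have $I^r = AeA$, where $e$ is the sum of the primitive
idempotents belonging to the external coordinates. Each non-zero factor
module of $AeA$ has a composition factor that is not a $B$-module. Only
finitely many dimension vectors occur, so $AeA \in \cT_\theta$ once the
external coordinates are sufficiently negative. Each $I^j/I^{j+1}$ with
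$j \ge 1$ is a factor module of a direct sum of copies of $I/I^2$. The claim
follows, since torsion classes are closed under extensions.
\end{proof}

\begin{Prop}\label{prop:numerical}
If $B \in \cF_\theta$, then $I/I^2 \in \cT_\theta$ if and only if
$\Theta \in \cT_\theta$.
\end{Prop}

\begin{proof}
Claim 1: $\Theta \in \cT_\theta$ for all $\theta \in \cC(I)$.

Proof: First let $\theta$ be rational. After scaling it, a general map $h$
of weight $\theta$ is adapted to $I$, and $G = \Ker(h)$ lies in $\cG(I)$ by
Proposition~\ref{prop:gorenstein}(i). We get $\Hom_B(\Theta,G) = 0$ from
\eqref{eq:dims}. So $\Hom_A(\Theta,h)$ is injective, and
$\Theta \in \bT_\theta$ by Theorem~\ref{thm:F}. By continuity, this holds
for all $\theta \in \cC(I)$. Applying it to $\theta + \varepsilon\one$ gives
$\Theta \in \cT_\theta$. $\square$

Together with Lemma~\ref{lem:external}, Claim 1 proves one implication.

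Claim 2: Let $\theta_0$ be rational with $B \in \cF_{\theta_0}$ and
$I/I^2 \in \bT_{\theta_0}$. Let $F \ne 0$ be a factor module of $I/I^2$ with
$\theta_0(F) = 0$. Then $\Hom_B(\Theta,F) \ne 0$.

Proof: We have $F \in \cW_{\theta_0}$. By Lemma~\ref{lem:external} we may
assume $\bt_{\theta_0}(A) = I$. After scaling $\theta_0$, a general map $h$
of weight $\theta_0$ is adapted to $I$, and $\Hom_A(F,h)$ is bijective. The
same then holds for the weights $k\theta_0$ with $k \ge 1$. As
$\Hom_A(B,h)$ is an injective resolution of $\Ker(h)$ over $B$, a general
$G \in \cZ(k\theta_0)$ satisfies
\begin{equation}\label{eq:orth}
\Hom_B(F,G) = 0 = \Ext_B^1(F,G).
\end{equation}
By Proposition~\ref{prop:gorenstein}(i) and Lemma~\ref{lem:both}, there is a
weight $\delta$ with $\bt_\delta(A_A) = I$ and
$\cZ(k\theta_0) = \cZ^\op(k\delta)$ for all $k$. Now use the duals of
Lemma~\ref{lem:faithful} and Proposition~\ref{prop:gorenstein}(i). For
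suitable $k$, a general $G \in \cZ(k\theta_0)$ fits into an exact sequence
$$
0 \to B^m \to G \to G' \to 0
$$
with $G' \in \cG(I)$. Since $F$ is a factor module of $I$, we have
$\Hom_B(F,G') = 0$. With \eqref{eq:orth}, this gives
$$
\Hom_B(F,B) = 0 = \Ext_B^1(F,B).
$$
But $\mathbf{R}\!\Hom_B(F,B) \ne 0$ and $\idim_B(B) \le 2$. Hence
$\Ext_B^2(F,B) \ne 0$, and \eqref{eq:Theta} proves the claim. $\square$

Now suppose that $B \in \cF_\theta$ and $\Theta \in \cT_\theta$, but
$I/I^2 \notin \cT_\theta$. After a small perturbation, $\theta$ is rational
and $I/I^2 \notin \bT_\theta$. Choose a rational $\theta_1 \in \cC(I)$. By
Claim 1 and convexity, the conditions $B \in \cF_\eta$ and
$\Theta \in \cT_\eta$ hold for all $\eta$ on the segment from $\theta_1$ to
$\theta$.

Let $\theta_0$ be the first point of this segment with
$I/I^2 \notin \cT_{\theta_0}$. It is rational, and Claim 2 applies to it.
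This gives a non-zero map from $\Theta \in \cT_{\theta_0}$ to a module in
$\cW_{\theta_0} \subseteq \bF_{\theta_0}$, a contradiction.
\end{proof}

Propositions~\ref{prop:gorenstein} and \ref{prop:numerical} and their duals
prove Theorem~\ref{thm:main1}.


\section{Edges of the Harder-Narasimhan polytope}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $I := t_\theta(A)$ and $B := A/I$. Then $N$ is a submodule of $B$, and
we have $N \in \cW_\theta$ and $B/N \in \cF_\theta$.

By \eqref{eq:perturb}, the weight $\theta^+ := \theta + \varepsilon\one$
lies in $\cC(I)$. So $I$ and $\Theta_B$ lie in $\cT_{\theta^+}$ by
Theorem~\ref{thm:main1}. Each $F \in \bF_\theta$ lies in $\cF_{\theta^+}$,
and hence it receives no non-zero map from $I$ or from $\Theta_B$. Thus $F$
is a $B$-module, and
\begin{equation}\label{eq:ext2}
\Ext_B^j(F,B) = 0 \qquad\text{for all } j \ge 2 \text{ and } F \in \bF_\theta.
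\end{equation}

Let $U \in \cW_\theta$ be a submodule of $N$. Then $B/U$ is an extension of
$B/N$ by $N/U \in \cW_\theta$, so it lies in $\bF_\theta$. From
\eqref{eq:ext2} we get
\begin{equation}\label{eq:ext1}
\Ext_B^1(U,B) \cong \Ext_B^2(B/U,B) = 0.
\end{equation}

Since $\idim_B(B) < \infty$, the Euler characteristic
$$
v(F) := \sum_{j \ge 0} (-1)^j \dim \Ext_B^j(F,B)
$$
is a linear function of the dimension vector of $F$. By \eqref{eq:ext2} and
\eqref{eq:ext1}, we have $v(N) = \dim \Hom_B(N,B) > 0$. The assumption on
$\theta$ says that the dimension vector of each non-zero
$F \in \cW_\theta$ is a positive multiple of that of $N$. Therefore
$$
\dim \Hom_B(F,B) \ge v(F) > 0.
$$
Every map $F \to B$ has its image in $N$, because $\Hom_B(F,B/N) = 0$. So
each simple object of $\cW_\theta$ embeds into $N$.

Now \eqref{eq:ext1} shows that $\Ext_B^1(F,B) = 0$ for the simple objects
$F$ of $\cW_\theta$, and hence for all $F \in \cW_\theta$. The map
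$\Ext_B^1(F,N) \to \Ext_B^1(F,B)$ is injective, again since
$\Hom_B(F,B/N) = 0$. Thus $\Ext_B^1(F,N) = 0$. As $\cW_\theta$ is contained
in $\md(B)$, the object $N$ is injective in $\cW_\theta$. It contains every
simple object, so it is a cogenerator.
\end{proof}


\section{Characterization of strong $\tau$-regular symmetry}\label{sec:6}

\subsection{The characterization}
Let $I$ be an ideal, $B = A/I$ and $F \in \md(B)$. Then
$$
\Hom_A(I,F) = \Hom_B(I/I^2,F), \qquad
I \otimes_A F = (I/I^2) \otimes_B F.
$$
Two modules generate the same torsion class exactly when they have the same
right $\Hom$-orthogonal. So the condition on torsion classes in
Theorem~\ref{thm:main3}(ii) says that, for all $F \in \md(B)$,
\begin{align}
\Hom_A(I,F) = 0 &\iff \Hom_B(\Theta_B,F) = 0, \label{eq:left}\\
I \otimes_A F = 0 &\iff \Theta_B \otimes_B F = 0. \label{eq:right}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
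(ii) $\implies$ (i): Let $I \in \cH(A)$ and $M \in \cL(I)$. Then $M$ has
finite projective dimension over $B$. From $\Hom_A(I,M) = 0$, together with
\eqref{eq:left} and \eqref{eq:dims}, we get $\pdim_B(M) \le 1$. From
$\idim_B(M) \le 1$, together with \eqref{eq:dims} and \eqref{eq:right}, we
get $I \otimes_A M = 0$. Thus $\cL(I) \subseteq \cR(I)$. The other inclusion
is dual, and Lemma~\ref{lem:kernels} gives (S2$'$).

(i) $\implies$ (ii): Condition (S3$'$) holds, so
Proposition~\ref{prop:gorenstein} applies. It remains to prove
\eqref{eq:left} for $I \in \cH(A)$, since \eqref{eq:right} is its dual.

Claim 1: $\cL(I) = \cR(I)$.

Proof: Let $M \in \cL(I)$. It is the kernel of a map $h$ adapted to $I$. By
Theorem~\ref{thm:F}, the weight $\theta$ of $h$ satisfies
$I \in \bT_\theta$ and $B \in \bF_\theta$. Choose a map $h_1$ adapted to $I$
whose weight $\theta_1$ lies in $\cC(I)$. Then $h \oplus h_1$ is adapted to
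$I$, and its weight $\theta + \theta_1$ lies in $\cC(I)$. Its kernel is
strongly $\tau^-$-regular, and hence $\tau$-regular by (S2$'$). By
Lemma~\ref{lem:both}, this kernel lies in $\cR(I)$, and so does its direct
summand $M$. The other inclusion is dual. $\square$

Claim 2: For each $F \in \md(B)$ there is a $B$-module $M$ of finite
projective dimension such that, for $X = I/I^2$ and for $X = \Theta_B$,
$$
X \otimes_B M = 0 \qquad\text{and}\qquad \Hom_B(X,M) \cong \Hom_B(X,F).
$$

Proof: Take a sequence $0 \to F \to F' \to C \to 0$ as in \eqref{eq:AB}. We
have $\Hom_B(X,B) = 0$ for both choices of $X$. For $I/I^2$ this holds
because $I \in \cH(A)$, and for $\Theta_B$ it follows from \eqref{eq:Theta}.
Hence $\Hom_B(X,C) = 0$ and $\Hom_B(X,F) \cong \Hom_B(X,F')$.

Take the sequence $0 \to B^l \to G^0 \to G^1 \to 0$ from
Proposition~\ref{prop:gorenstein}(ii). Replacing it by a power, we can
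choose an epimorphism $B^l \to F'$. The pushout is an exact sequence
$$
0 \to F' \to M \to G^1 \to 0
$$
in which $M$ is a factor module of $G^0$. Clearly $\pdim_B(M) < \infty$. For
$G \in \cG(I)$ we have $X \otimes_B G = 0 = \Hom_B(X,G)$, by the definition
of $\cG(I)$ and \eqref{eq:dims}. Applying this to $G^0$ and $G^1$ proves the
claim. $\square$

Let $F$ and $M$ be as in Claim 2. By \eqref{eq:dims}, we have
$$
M \in \cL(I) \iff \Hom_A(I,F) = 0, \qquad
M \in \cR(I) \iff \Hom_B(\Theta_B,F) = 0.
$$
So \eqref{eq:left} follows from Claim 1.

The last assertion of the theorem holds because (S2) and (S2$'$) agree for
additive algebras.
\end{proof}

\subsection{The functorially finite case}

\begin{proof}[Proof of Corollary~\ref{cor:main4}]
By Theorems~\ref{thm:main1} and \ref{thm:main3} and duality, it is enough to
prove \eqref{eq:left}. Let $\{X,Y\} = \{ I/I^2, \Theta_B \}$, in either
order, and let
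$$
X^\perp := \{ F \in \md(B) \mid \Hom_B(X,F) = 0 \}.
$$
We show that $X^\perp \subseteq Y^\perp$.

The torsion-free class $X^\perp$ is functorially finite and contains $B$. By
\cite{AIR14}, it consists of the modules cogenerated by some
$\tau_B^-$-rigid module $T$. Since $T$ is faithful over $B$, we have
$\idim_B(T) \le 1$. Let $h$ be the minimal injective presentation of $T$
over $B$, and let $\theta$ be its weight, with arbitrary external
coordinates. Then $\Hom_B(X,h)$ is injective and $h$ is surjective. So
$X \in \bT_\theta$ and $B \in \bF_\theta$.

Choose $\theta_1 \in \cC(I)$. By Theorem~\ref{thm:main1}(ii), we have
$X \in \cT_{\theta_1}$. For $\varepsilon > 0$ and
$\eta := \theta + \varepsilon\theta_1$, it follows that $X \in \cT_\eta$ and
$B \in \cF_\eta$. Using Theorem~\ref{thm:main1}(ii) again, we get
$Y \in \cT_\eta$. Letting $\varepsilon$ tend to $0$ gives
$Y \in \bT_\theta$.

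Apply Theorem~\ref{thm:F} over $B$. For suitable $m$, a general map $g$ with
the same source and target as $h^m$ has $\Hom_B(Y,g)$ injective. Because $T$
is $\tau_B^-$-rigid, the map $h^m$ has a dense orbit \cite{DF15}. Thus
$\Hom_B(Y,T) = 0$, and $X^\perp \subseteq Y^\perp$.
\end{proof}


\section{Algebras whose oriented cycles are products of loops}\label{sec:7}

\begin{Prop}\label{prop:loops}
Assume that every oriented cycle in $Q$ is a product of loops, and that $A$
satisfies {\rm (S4)}. Then a module $M$ is $\tau$-regular if and only if
$\pdim(M) \le 1$.
\end{Prop}

\begin{proof}
Modules of projective dimension at most one are $\tau$-regular by the dual
of Theorem~\ref{thm:BS}. We prove the converse by induction on $n$.

Number the vertices such that all arrows ending in $1$ are loops. Let $e$ be
the primitive idempotent of the vertex $1$. Then $R := eAe = eA$ is the
factor algebra $A/A(1-e)A$. It is local and $1$-Iwanaga-Gorenstein, hence
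selfinjective. So the left $A$-module $R$ is isomorphic to the injective
module $D(eA)$. Since $A$ is $1$-Iwanaga-Gorenstein, we get
$\pdim_A(R) \le 1$.

The algebra $A' := A/AeA$ again satisfies the assumptions. Its projective
modules are the projective $A$-modules $P$ with $eP = 0$. The exact sequence
$$
0 \to (1-e)Ae \to Ae \to R \to 0
$$
shows that $(1-e)P$ is a projective $A'$-module for every projective
$A$-module $P$.

Let $M$ be $\tau$-regular, with minimal projective presentation
$f\df P_1 \to P_0$. Then $f$ has maximal rank. By semicontinuity, its
restriction $ef\df eP_1 \to eP_0$ has maximal rank among the restrictions of
all maps $P_1 \to P_0$. Every homomorphism between the free $R$-modules
$eP_1$ and $eP_0$ is such a restriction. So $ef$ is injective or surjective,
and its image lies in the radical of $eP_0$.

If $ef$ is injective, then it splits because $R$ is selfinjective, and hence
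$eP_1 = 0$. If $ef$ is surjective, then $eP_0 = 0$. In that case $f$
vanishes on each summand $Ae$ of $P_1$, so $eP_1 = 0$ by minimality.

Thus $P_1$ is a projective $A'$-module, and every map $P_1 \to P_0$ has its
image in $P_0' := (1-e)P_0$. The induced map $f'\df P_1 \to P_0'$ therefore
has maximal rank over $A'$, and $\Cok(f')$ is a $\tau$-regular $A'$-module.
By induction, it has projective dimension at most one over $A'$, and hence
over $A$. There is an exact sequence
$$
0 \to \Cok(f') \to M \to R^a \to 0
$$
for some $a \ge 0$. It follows that $\pdim_A(M) \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main5}]
We know that (S2) implies (S3), and that (S3) implies (S4). Assume (S4). By
Proposition~\ref{prop:loops} and its dual, the $\tau$-regular modules are
those of projective dimension at most one, and the $\tau^-$-regular modules
are those of injective dimension at most one. These two classes coincide,
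because $A$ is $1$-Iwanaga-Gorenstein.
\end{proof}


\begin{thebibliography}{BHS26}

\bibitem[AIR14]{AIR14}
T. Adachi, O. Iyama, I. Reiten,
\emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

\bibitem[AI24]{AI24}
S. Asai, O. Iyama,
\emph{Semistable torsion classes and canonical decompositions in
Grothendieck groups},
Proc. Lond. Math. Soc. 129 (2024).

\bibitem[ABS08]{ABS08}
I. Assem, T. Br\"ustle, R. Schiffler,
\emph{Cluster-tilted algebras as trivial extensions},
Bull. Lond. Math. Soc. 40 (2008), 151--162.

\bibitem[AB89]{AB89}
M. Auslander, R.-O. Buchweitz,
\emph{The homological theory of maximal Cohen-Macaulay approximations},
M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[BKT14]{BKT14}
P. Baumann, J. Kamnitzer, P. Tingley,
\emph{Affine Mirkovi\'c-Vilonen polytopes},
Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.

\bibitem[BHS26]{BHS26}
G. Bobi\'nski, C. Hartung, J. Schr\"oer,
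\emph{$E$-symmetric algebras II},
arXiv:2611.13889.

\bibitem[BS25]{BS25}
G. Bobi\'nski, J. Schr\"oer,
\emph{Generically $\tau$-regular irreducible components of module varieties},
arXiv:2502.13709.

\bibitem[BS26a]{BS26a}
G. Bobi\'nski, J. Schr\"oer,
\emph{On the additivity of projective presentations of maximal rank},
arXiv:2605.13029.

\bibitem[BS26b]{BS26b}
G. Bobi\'nski, J. Schr\"oer,
\emph{$E$-symmetric algebras I},
arXiv:2610.17070.

\bibitem[DF15]{DF15}
H. Derksen, J. Fei,
\emph{General presentations of algebras},
Adv. Math. 278 (2015), 210--237.

\bibitem[F23]{F23}
J. Fei,
\emph{Tropical $F$-polynomials \& general presentations},
J. Lond. Math. Soc. 107 (2023), 2079--2120.

\bibitem[Pf25]{Pf25}
C. Pfeifer,
\emph{A generic classification of locally free representations of affine
GLS algebras},
J. Algebra 664 (2025).

\bibitem[P13]{P13}
P.-G. Plamondon,
\emph{Generic bases for cluster algebras from the cluster category},
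Int. Math. Res. Not. 2013, no. 10, 2368--2420.

\end{thebibliography}

\end{document}
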